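\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cl}{\operatorname{\mathsf{cl}}}
\newcommand{\Clop}{\operatorname{\mathsf{Clop}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\W}{\mathfrak W}
\newcommand{\F}{\mathscr F}
\newcommand{\val}[1]{[\![#1]\!]}
\def\CS{\v{C}ech-Stone}

\begin{document}

\title{On the modal logics of compact Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
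Shehtman asked which modal logics arise from \CS\ compactifications of ordinals. We show in ZFC that the same question for arbitrary spaces has no answer in higher-order arithmetic: the set of modal logics of compact Hausdorff spaces is not projective, nor is it definable in arithmetic of any finite order. This follows from an effective reduction of second-order logic, below the first inaccessible cardinal, to modal consequence over compact Hausdorff spaces. We also obtain continuum many Kripke incomplete logics of Stone spaces. The same results hold for intermediate logics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The second of the two problems of Shehtman studied by G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan, and van Mill \cite{BBLM23} asks for a description of the modal logics of the spaces $\beta(\gamma)$, where $\gamma$ is an ordinal. It is an instance of the following general problem:
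\begin{itemize}
\item[{\bf P}:] Which modal logics are logics of \CS\ compactifications, that is, of compact Hausdorff spaces?
\end{itemize}
For ordinals, a countable list is conjectured in \cite{BBLM23}. We show that {\bf P} is of a different nature, because it contains the satisfiability problem of second-order logic. Call a set \emph{small} if its cardinality is less than every inaccessible cardinal. If there are no inaccessible cardinals, then every set is small. We write $\Lg(X)$ for the logic of a space $X$, and we work in ZFC.

\begin{maintheorem}
There are a modal formula $\psi$ and an algorithm which assigns to each second-order sentence $\sigma$ a recursively enumerable logic $\Lg_\sigma$ above $\mathsf{S4}$ such that the following are equivalent.
\begin{enumerate}
\item $\sigma$ has a small model.
\item Some Stone space validates $\Lg_\sigma$ and refutes $\psi$.
\item Some locally compact Hausdorff space validates $\Lg_\sigma$ and refutes $\psi$.
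\end{enumerate}
\end{maintheorem}

The space in (2) is a finite-to-one image of the \CS\ compactification of a discrete space. Its logic lies between $\mathsf{S4.1}$ and $\mathsf{S4.1.2}$, as do the logics of the spaces $\beta(\omega^n)$. From a slightly more general statement (Theorem~\ref{thm: main}) and its proof we derive the following.
\begin{itemize}
\item The set of logics of compact Hausdorff spaces is not definable in $n$th order arithmetic for any $n$, even with real parameters (Theorem~\ref{thm: undefinable}). So it is not described by any arithmetical or projective condition on formulas, finite frames, or countable algebras.
\item The Continuum Hypothesis (CH) is equivalent to the existence of a compact Hausdorff space that validates a certain recursively enumerable logic and refutes $\psi$. So is its negation (Corollary~\ref{cor: CH}).
\item Continuum many logics of Stone spaces are Kripke incomplete (Theorem~\ref{thm: incomplete}).
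\item All of this remains true for intermediate logics (Theorem~\ref{thm: intermediate}).
\end{itemize}

We briefly review earlier work. Since the theorem of McKinsey and Tarski \cite{MT44}, the logics arising from several classes of spaces have been determined: ordinals \cite{Aba87,Bla90}, metrizable spaces \cite{BGL15}, and Stone spaces that are metrizable or extremally disconnected \cite{BH12}. Each time the answer is a countable list of logics with the finite model property. Bezhanishvili and Harding asked whether Stone spaces yield anything beyond intersections of the logics on their list \cite[Question~6.2]{BH12}, and an example was found in \cite{BBLM19}. Further examples appear in \cite{BBLM23}, where the logic of $\beta(\omega^2)$ is axiomatized under CH. To our knowledge, it was not known whether there are uncountably many logics of compact Hausdorff spaces, or whether one of them can fail to have the finite model property.

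Two results are close in spirit to the Main Theorem. Thomason \cite{Tho75} reduced second-order logic to modal consequence over arbitrary Kripke frames. In \cite{BBLM21}, the existence of a measurable cardinal is shown to be equivalent to the existence of a normal space with a prescribed logic. For spaces without separation or compactness requirements, Kripke incomplete logics go back to Gerson \cite{Ger75} and Shehtman (see \cite{She05}).

The proof has three steps. First, we glue twenty extremally disconnected spaces so that countably many prescribed subsets become definable, whichever valuation refutes $\psi$. This lets us work with propositional constants. Second, we read quantifiers as modalities on a space of finite partial assignments. Third, we show that compactness, together with a Church-Rosser axiom, forces enough neighborhood filters to be countably complete. Ulam's theorem then shows that the interpreted set theory has a model containing all subsets of its elements.

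Section~\ref{sec: prelim} fixes notation. Sections~\ref{sec: embedding} and~\ref{sec: marking} carry out the first step. The axioms are introduced in Section~\ref{sec: logics}, and a space validating them is built in Section~\ref{sec: construction}. Sections~\ref{sec: systems} and~\ref{sec: models} carry out the third step. The main results are assembled in Section~\ref{sec: main}, and Section~\ref{sec: conclusions} lists what remains open.

\section{Preliminaries}\label{sec: prelim}

Our general references are \cite{CZ97} for modal logic, \cite{Eng89} for topology, and \cite{Jec03} for set theory. A valuation in a space $X$ assigns to each modal formula $\varphi$ a set $\val\varphi\subseteq X$, with $\Box$ read as interior and $\Diamond$ as the closure $\cl$. The logic $\Lg(X)$ consists of those $\varphi$ for which $\val\varphi=X$ under every valuation. Truth is local: whether $x\in\val\varphi$ depends only on the valuation in a neighborhood of $x$. An $\mathsf{S4}$-frame is regarded as a space whose open sets are the upsets.

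If the isolated points of $X$ are dense, then $\mathsf{S4.1}\subseteq\Lg(X)$. If $X$ has an open subspace homeomorphic to $\beta(\omega)$, then $\Lg(X)\subseteq\Lg(\beta(\omega))=\mathsf{S4.1.2}$ \cite{BH09,Dow19}.

A set is \emph{locally closed} if it is the difference of two closed sets. Every discrete subspace of a $T_1$-space is locally closed. A locally closed subspace of a locally compact Hausdorff space is locally compact.

\begin{definition}
A \emph{marked space} $\W$ is a space $W$ together with a sequence of locally closed subsets. These interpret propositional \emph{constants} $c_0,c_1,\dots$. A formula with constants is \emph{valid} in $\W$ if it is true at every point under every valuation of its variables.
\end{definition}

Two subsets of a space are \emph{separated} if each misses the closure of the other. In a regular space, separated Lindel\"of subspaces have disjoint open neighborhoods, by the usual proof that regular Lindel\"of spaces are normal. We will use the following version of the $F$-space property:
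\begin{equation}
\text{separated $\sigma$-compact subsets have disjoint closures.}\tag{F}
\end{equation}

A \emph{$P$-space} is a zero-dimensional Hausdorff space in which countable intersections of open sets are open. For a zero-dimensional Hausdorff space $Y$, let $\beta_0(Y)$ be the Stone space of the algebra $\Clop(Y)$ of clopen sets. It contains $Y$ as a dense subspace, and closure is an isomorphism from $\Clop(Y)$ onto $\Clop(\beta_0(Y))$.

Let $\iota$ be the least inaccessible cardinal. If there is none, then $\iota$ is a symbol greater than all ordinals. We need the following classical result (see \cite[Ch.~10]{Jec03}).

\begin{theorem}[Ulam]\label{thm: Ulam}
The least cardinal carrying a nonprincipal countably complete ultrafilter is measurable, and hence inaccessible. In particular, every countably complete ultrafilter on a small set is principal.
\end{theorem}

\section{Embedding lemmas}\label{sec: embedding}

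Call a Stone space $W$ \emph{embeddable} if it embeds in $\beta(S)$ for some discrete $S$. Equivalently, $\Clop(W)$ is a quotient of a power set algebra $\wp(S)$. Such a space also embeds in $\beta(D)\setminus D$ for $D=S\times\omega$. Indeed, if $u$ is a nonprincipal ultrafilter on $\omega$, then $A\mapsto\{s\mid\{n\mid (s,n)\in A\}\in u\}$ maps $\wp(D)$ onto $\wp(S)$ and sends finite sets to $\varnothing$.

The first lemma is due to van Douwen (see \cite{DvM82,vM84}). We recall the argument.

\begin{lemma}\label{lem: P-space}
If $Y$ is a $P$-space, then $\beta_0(Y)$ is embeddable.
\end{lemma}

\begin{proof}
Let $B$ be the algebra of regular open subsets of the compact group $2^{\Clop(Y)}$, and let $u$ be an ultrafilter of $B$ containing all clopen neighborhoods of $0$. For $y\in Y$, define $\chi_y\in 2^{\Clop(Y)}$ by $\chi_y(K)=1$ iff $y\in K$. Then $h(R)=\{y\mid R+\chi_y\in u\}$ defines a homomorphism $h:B\to\wp(Y)$. By the countable chain condition, each $R\in B$ depends on only countably many coordinates. Since $Y$ is a $P$-space, $h(R)$ is clopen. Also, $h(\{x\mid x(K)=1\})=K$ for each clopen $K$. Thus, $\Clop(Y)$ is a quotient of $B$. By Sikorski's extension theorem, the complete algebra $B$ is a retract of a power set algebra.
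\end{proof}

\begin{lemma}\label{lem: product}
Let $W$ be a Stone space and $h:\wp(S)\to\Clop(W)$ an onto homomorphism. Let $\Lambda$ be a $P$-space in which intersections of $|S|$ open sets are open. Then $\beta_0(W\times\Lambda)$ is embeddable.
\end{lemma}

\begin{proof}
Since $W$ is compact, $\Clop(W\times\Lambda)$ is the algebra of locally constant maps $\Lambda\to\Clop(W)$. By the assumption on $\Lambda$, the algebra $\Clop(S\times\Lambda)$ consists of the locally constant maps $\Lambda\to\wp(S)$. Composition with $h$ maps the second algebra onto the first, since $h$ has a set-theoretic section. Now apply Lemma~\ref{lem: P-space} to $S\times\Lambda$.
\end{proof}

\section{Marking lemmas}\label{sec: marking}

In this section we show how to eliminate constants. The first marking lemma makes five closed sets definable, and the second codes countably many closed sets by five.

\subsection{The first marking lemma}

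Partition $\{1,\dots,20\}$ into blocks $B_1,\dots,B_5$ with $|B_j|=j+1$, and let $j(a)$ be the index of the block containing $a$. Reserve variables $q_1,\dots,q_{20}$ and set
\begin{gather*}
o_a=\Box\Big(q_a\wedge\bigwedge_{b\ne a}\lnot q_b\Big),\qquad e_a=\Diamond o_a,\qquad \zeta_j=\bigwedge_{a\in B_j}e_a,\\
\mu=\bigwedge_a e_a\wedge\Box\bigwedge_{a\neq b}\big(e_a\wedge e_b\to\zeta_{j(a)}\big),\\
\varepsilon=\lnot\big(\mu\wedge\Diamond(o_1\wedge\Box p)\wedge\Diamond(o_1\wedge\Box\lnot p)\big).
\end{gather*}
Under any valuation, the sets $\val{o_a}$ are open and pairwise disjoint, and $\val\mu$ is locally closed.

Call a Stone space $X$ \emph{special} if it is an at most $20$-to-one continuous image of $\beta(D)$ for some discrete $D$, it validates $\varepsilon$, and $\mathsf{S4.1}\subseteq\Lg(X)\subseteq\mathsf{S4.1.2}$.

\begin{lemma}[First Marking Lemma]\label{lem: first marking}
Let $Z$ be an embeddable Stone space covered by closed sets $Z_1,\dots,Z_5$, and let $W=\bigcap_jZ_j$. Suppose that for $j\ne j'$, every neighborhood of a point of $W$ meets the symmetric difference of $Z_j$ and $Z_{j'}$. Then $Z$ is a subspace of a special space $X$ such that:
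\begin{enumerate}
\item under some valuation, $\val\mu=W$ and $\val{\zeta_j}=Z_j$ for all $j$;
\item under every valuation, each point of $\val\mu$ has an open neighborhood $N$ such that $\val\mu\cap N=W\cap N$ and $\val{\zeta_j}\cap N=Z_j\cap N$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose pairwise disjoint discrete spaces $D_1,\dots,D_{20}$ and embed $Z_{j(a)}$ in $\beta(D_a)\setminus D_a$. By enlarging $D_1$, we may assume that it has a countably infinite subset whose closure misses the embedded set. Put $D=\bigcup_aD_a$. Let $X$ be the quotient of $\beta(D)=\bigoplus_a\beta(D_a)$ obtained by identifying all copies of each point of $Z$.

The equivalence relation is closed, so $X$ is compact Hausdorff and contains $Z$. Each $\beta(D_a)$ is mapped homeomorphically onto a closed set $E_a$. We have $E_a\cap Z=Z_{j(a)}$, and $E_a\cap E_b\subseteq Z$ for $a\ne b$. Points of $X\setminus Z$ have clopen neighborhood bases. Every clopen subset of $Z$ extends to a clopen subset of $X$, since we may extend it in each $E_a$ separately. Hence, $X$ is a Stone space. The set $D$ is a dense set of isolated points, and $X$ contains a clopen copy of $\beta(\omega)$. So $\mathsf{S4.1}\subseteq\Lg(X)\subseteq\mathsf{S4.1.2}$.

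For open $O\subseteq X$ we have $\cl O=\bigcup_a\cl(O\cap D_a)$. Moreover, disjoint subsets of $D_a$ have disjoint closures, which are clopen in $E_a$. Therefore, no point lies in the closures of $21$ pairwise disjoint open sets. Thus, $X$ validates $\varepsilon$ and is special. The valuation $\val{q_a}=D_a$ gives $\val{e_a}=E_a$, and (1) follows.

For (2), fix a valuation, put $O_b=\val{o_b}$, and let $x\in\val\mu$. For each $b$ there is $a$ with $x\in\cl(O_b\cap D_a)$, and for each $a$ there is at most one such $b$. So there is a permutation $\pi$ with $x\in\cl(O_{\pi(a)}\cap D_a)$ for all $a$. The set
\[
N=X\setminus\bigcup\nolimits_a\big(E_a\setminus\cl(O_{\pi(a)}\cap D_a)\big)
\]
is an open neighborhood of $x$, and $\val{e_{\pi(a)}}\cap N=E_a\cap N$ for all $a$. Shrink $N$ so that the boxed conjunct of $\mu$ is true throughout $N$. Then $\val\mu\cap N=W\cap N$.

It remains to see that $\pi$ preserves each block. Suppose that $\pi(a)$ and $\pi(a')$ lie in the same block $B_l$, but $j(a)\ne j(a')$. By symmetry, we may assume that there is $y\in N\cap Z_{j(a)}\setminus Z_{j(a')}$. Since $|B_{j(a)}|\ge2$, the point $y$ satisfies $e_{\pi(a)}\wedge e_b$ for some $b\ne\pi(a)$. So it satisfies $\zeta_l$, and hence $e_{\pi(a')}$. This gives $y\in E_{a'}\cap Z=Z_{j(a')}$, a contradiction. Thus, each $\pi^{-1}(B_l)$ is contained in a single block. These five sets cover the five blocks, so each of them is a block. As the blocks have different sizes, $\pi^{-1}(B_l)=B_l$.
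\end{proof}

\subsection{The second marking lemma}

Let $\delta_0=\zeta_1$, $\delta_1=\zeta_2$, $\delta_2=\zeta_3$, and define recursively
\[
\rho_n=\delta_n\wedge\delta_{n+1}\wedge\lnot\delta_{n+2},\qquad\delta_{n+3}=\Diamond\rho_n,\qquad\gamma_n=\Diamond(\zeta_4\wedge\rho_n).
\]
These formulas describe a version of the Rieger-Nishimura ladder (see \cite{CZ97}).

\begin{lemma}[Second Marking Lemma]\label{lem: second marking}
Let $C_0,C_1,\dots$ be closed subsets of a nonempty embeddable Stone space $W$. There are $Z,Z_1,\dots,Z_5$ satisfying the hypotheses of Lemma~\ref{lem: first marking}, with $\bigcap_jZ_j=W$, such that $\val{\gamma_n}\cap W=C_n$ for all $n$ whenever $\val{\zeta_j}=Z_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\Clop(W)$ be a quotient of $\wp(S)$, and let $\kappa>|S|$ be regular and uncountable. Let $\Lambda$ be the set of finite sequences
\[
s=\langle(n_1,\xi_1),\dots,(n_l,\xi_l)\rangle
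\]
of elements of $\omega\times\kappa$ such that $n_{i+1}\le n_i-2$ for all $i<l$. We denote the empty sequence by $r$, and for $s\ne r$ we call $n_l$ the \emph{label} of $s$. A basic neighborhood of $s$ is given by a bound $\eta<\kappa$. It consists of $s$ and all its proper extensions whose next term $(n,\xi)$ has $\xi\ge\eta$. Then $\Lambda$ is a $P$-space in which intersections of fewer than $\kappa$ open sets are open. By Lemma~\ref{lem: product}, $Z=\beta_0(W\times\Lambda)$ is embeddable. We denote closure in $Z$ by a bar.

\begin{claim}\label{clm: closure}
If $A,B$ are closed in $W\times\Lambda$, then $\overline A\cap\overline B=\overline{A\cap B}$, and the closure of $\overline A\setminus\overline B$ is $\overline{A\setminus B}$.
\end{claim}

\begin{proof}
Removing a basic neighborhood of $s$ from the set of extensions of $s$ leaves a topological sum of the sets of extensions of some immediate successors of $s$. By induction on labels, and then for $s=r$, every open cover of the set of extensions of $s$ is refined by a clopen partition.

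Let $A,B$ be disjoint and closed. For each $s\in\Lambda$, some clopen subset of $W$ separates the sections of $A$ and $B$ at $s$. By compactness of $W$, it separates the sections at all points near $s$. Passing to a clopen partition of $\Lambda$, we obtain a clopen set separating $A$ from $B$. So $\overline A\cap\overline B=\varnothing$. For arbitrary closed $A,B$, apply this to their traces on a clopen subset of $Z$ missing $A\cap B$ to get the first assertion. The second holds because $A\setminus B=A\setminus\overline B$ is dense in $\overline A\setminus\overline B$.
\end{proof}

Let $\Lambda_n$ be the set of points with label $n$, and $T_n\subseteq\Lambda_n$ the set of those of length one. The closure of $\Lambda_n$ in $\Lambda$ is
\[
F_n=\{r\}\cup\Lambda_n\cup\bigcup\nolimits_{m\ge n+2}\Lambda_m,
\]
and so $(F_n\cap F_{n+1})\setminus F_{n+2}=\Lambda_{n+3}$. The set
\[
G=\big(W\times(\{r\}\cup T_0)\big)\cup\bigcup\nolimits_n(C_n\times T_{n+3})
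\]
is closed in $W\times\Lambda$. Put $Z_j=\overline{W\times F_{j-1}}$ for $j=1,2,3$, put $Z_4=\overline G$, and put $Z_5=W\times\{r\}$, which we identify with $W$. These sets cover $Z$, and their intersection is $W$. Every neighborhood of $r$ contains sequences of lengths one and two with each label. Hence, any two of the $Z_j$ differ in every neighborhood of a point of $W$.

Suppose that $\val{\zeta_j}=Z_j$ for all $j$. By Claim~\ref{clm: closure} and induction, $\val{\delta_n}=\overline{W\times F_n}$. By the claim again, $\val{\gamma_n}=\overline{C_n\times T_{n+3}}$. This set meets $W\times\{r\}$ in $C_n\times\{r\}$.
\end{proof}

\subsection{Eliminating constants}

Let $\varphi$ be a formula with constants in which no $q_a$ occurs. Obtain $\varphi'$ by replacing each $c_n$ with $\gamma_{2n}\wedge\lnot\gamma_{2n+1}$ and relativizing the modalities of $\varphi$ to $\mu$, so that $(\Diamond\chi)'=\Diamond(\mu\wedge\chi')$. Set $\varphi^\#=\mu\to\varphi'$.

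\begin{theorem}\label{thm: elimination}
\hfill
\begin{enumerate}
\item Let $\W$ be a marked space based on a nonempty embeddable Stone space. There is a special space $X$ such that, for all $\varphi$, we have $X\vDash\varphi^\#$ iff $\W\vDash\varphi$.
\item Let $X$ be any space refuting $(\lnot c_0)^\#$. There is a marked space $\W$, based on a locally closed subspace $W$ of $X$, in which $c_0$ is nonempty and which validates each $\varphi$ with $X\vDash\varphi^\#$. If $X$ is regular and validates $\varepsilon$, then $W$ has property \emph{(F)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Given a valuation of the $q_a$ in a space, mark the subspace $\val\mu$ by the traces of the sets $\val{\gamma_{2n}\wedge\lnot\gamma_{2n+1}}$. By induction on $\varphi$, a point of $\val\mu$ satisfies $\varphi'$ in the whole space iff it satisfies $\varphi$ in this marked space.

(1) Write the interpretation of $c_n$ as $C_{2n}\setminus C_{2n+1}$ with both sets closed, and apply the two marking lemmas. For one valuation of the $q_a$, the marked space on $\val\mu$ is $\W$. For every valuation, it is an open subspace of $\W$, by Lemma~\ref{lem: first marking}(2) and locality of truth. The equivalence follows.

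(2) Fix a valuation refuting $(\lnot c_0)^\#$, and let $\W$ be the marked space on $W=\val\mu$. Only the last assertion needs proof. Let $G_1,G_2\subseteq W$ be separated and $\sigma$-compact. They have disjoint open neighborhoods $U_1,U_2$ in $X$. Since $W\subseteq\cl\val{o_1}$, we have $G_i\subseteq\cl(U_i\cap\val{o_1})$. Evaluating $p$ as $U_1$ in $\varepsilon$ shows that no point of $W$ lies in both $\cl G_1$ and $\cl G_2$.
\end{proof}

\section{The logics $\Lg_\Sigma$}\label{sec: logics}

In this section we attach a modal logic to each set $\Sigma$ of first-order sentences in the language $\{\in,<\}$ with equality.

\begin{definition}
A \emph{standard model} is a structure $(V_\theta,\in,<)$, where $\theta$ is a limit ordinal with $\omega<\theta\le\iota$, and $<$ is a well-ordering of $V_\theta$ that contains $\in$.
\end{definition}

Add unary predicate letters $P_0,P_1,\dots$ to the language. Let $T$ be the following theory, whose schemes range over the expanded language:
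\begin{itemize}
\item[(T1)] Zermelo set theory, including the scheme of Separation;
\item[(T2)] $<$ is a linear order containing $\in$, and every nonempty class definable with parameters has a least element;
\item[(T3)] for each ordinal $\xi$ the sequence $\langle V_\eta\mid\eta\le\xi\rangle$ exists, and every set belongs to some $V_\xi$;
\item[(T4)] for each limit ordinal $\xi>\omega$ there are $\eta<\xi$ and a map from $V_\eta$ onto a cofinal subset of $\xi$.
\end{itemize}
Each standard model satisfies $T$, however the predicate letters are interpreted.

The individual variables are $x_0,x_1,\dots$. The letters $I,J,K$ denote finite subsets of $\omega$. We write $Ik$ for $I\cup\{k\}$, and this notation presupposes that $k\notin I$. A first-order formula is \emph{$I$-regular} if its free variables have indices in $I$, its bound variables have indices outside $I$, and no variable is quantified again within the scope of its own quantifier.

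For each $I$ we take a constant $y_I$, with $y_\varnothing=c_0$. For each atomic formula $\alpha$ whose variables have indices in $I$ we take a symbol $\alpha^I$. This is a propositional \emph{variable} if $\alpha$ has the form $P_m(x_i)$, and a \emph{constant} otherwise. We leave infinitely many constants unused. Put
\[
\Diamond^I_k\varphi=\Diamond(y_{Ik}\wedge\varphi)\qquad\text{and}\qquad\Box^I_k\varphi=\Box(y_{Ik}\to\varphi).
\]
Extend $\alpha\mapsto\alpha^I$ to all $I$-regular formulas by letting it commute with the connectives, treating $\forall$ as $\lnot\exists\lnot$, and setting
\[
(\exists x_k\alpha)^I=\Diamond^I_k\,\alpha^{Ik}.
\]

Next we express that the propositional variables behave like predicates. Fix $J$ and $n$. For $K\subseteq J$, define $h_K=h_K^{J,n}$ by downward recursion on $K$ as the conjunction of the following formulas, for all $i,j\in K$, $k\in J\setminus K$, and $P\in\{P_0,\dots,P_{n-1}\}$:
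\begin{gather*}
(x_i=x_j)^K\to\big(P(x_i)^K\leftrightarrow P(x_j)^K\big),\qquad\Box^K_kh_{Kk},\\
P(x_i)^K\to\Box^K_kP(x_i)^{Kk},\qquad\lnot P(x_i)^K\to\Box^K_k\lnot P(x_i)^{Kk}.
\end{gather*}

\begin{definition}
Let $\Gamma_\Sigma$ consist of the following formulas, where $i,j\notin I$ are distinct.
\begin{itemize}
\item[(A1)] $\lnot(y_I\wedge y_K)$ for $I\ne K$.
\item[(A2)] $y_I\wedge p\to\Box\big((y_I\vee(\Diamond y_{Ii}\wedge\Diamond y_{Ij}))\to p\big)$.
\item[(A3)] $y_I\wedge\Diamond^I_i\Box^{Ii}_jp\to\Box^I_j\Diamond^{Ij}_ip$.
\item[(A4)] $y_I\wedge h_I^{J,n}\to\alpha^I$ if $\alpha$ is $I$-regular and $T\cup\Sigma\vdash\alpha$.
\item[(A5)] $y_I\wedge h_I^{J,n}\wedge\alpha^I\to\Box^I_k\alpha^{Ik}$ if $\alpha$ is both $I$-regular and $Ik$-regular.
\end{itemize}
In (A4) and (A5), the predicate letters of $\alpha$ are among $P_0,\dots,P_{n-1}$. The set $J$ contains $I$, the indices of all variables of $\alpha$, the index $k$ in the case of (A5), and at least two further numbers.

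Let $\Lg_\Sigma$ be the least normal extension of $\mathsf{S4}$ containing $\varepsilon$ and all $\varphi^\#$ with $\varphi\in\Gamma_\Sigma$. Let $\psi=(\lnot y_\varnothing)^\#$.
\end{definition}

The logic $\Lg_\Sigma$ is recursively enumerable in $\Sigma$, uniformly. Axiom (A3) is the Church-Rosser axiom familiar from products of modal logics \cite{GS98}.

\section{From standard models to Stone spaces}\label{sec: construction}

Throughout this section, $(M,\in,<)$ is a standard model of $\Sigma$. We construct a marked Stone space validating $\Gamma_\Sigma$.

Choose regular cardinals $|M|<\kappa_0<\kappa_1<\cdots$. Topologize $(M\times\kappa_i)\cup\{\infty\}$ so that the points of $M\times\kappa_i$ are isolated and the basic neighborhoods of $\infty$ are the sets $(M\times[\xi,\kappa_i))\cup\{\infty\}$. Let $Y$ be the subspace of the box product of these spaces that consists of the points with only finitely many coordinates different from $\infty$. We regard these points as finite partial functions. Then $Y$ is a $P$-space, so $W=\beta_0(Y)$ is embeddable by Lemma~\ref{lem: P-space}.

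If $z(i)=(m,\xi)$, we call $m$ the \emph{value} and $\xi$ the \emph{height} of $x_i$ at $z$. Interpret $y_I$ as
\[
Y_I=\{z\in Y\mid\dom z=I\}.
\]
For atomic $\alpha$ without predicate letters, interpret $\alpha^I$ as the set of $z\in Y_I$ whose values satisfy $\alpha$ in $M$. All these sets are discrete, and hence locally closed. Let $\W$ be the resulting marked space.

For $z\in Y_I$ and $k\notin I$, let $z[k;m,\xi]$ be the extension of $z$ that sends $k$ to $(m,\xi)$. We call it a \emph{$k$-successor} of $z$. Then $\Box^I_k\varphi$ holds at $z$ iff $\varphi$ holds at all $k$-successors of sufficiently large height, in which case we say that it holds at \emph{almost all} $k$-successors. Since $|M|<\kappa_k$, this can be checked for each value $m$ separately.

The following is the familiar argument behind the Tychonoff plank.

\begin{lemma}\label{lem: plank}
Let $\kappa\neq\lambda$ be infinite regular cardinals and $R\subseteq\kappa\times\lambda$. Suppose that for unboundedly many $\xi$ we have $(\xi,\eta)\in R$ for all large $\eta$. Then for all large $\eta$ we have $(\xi,\eta)\in R$ for unboundedly many $\xi$.
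\end{lemma}

\begin{proof}
For each of the given $\xi$, choose a bound $\eta_\xi$. If $\kappa<\lambda$, these bounds have an upper bound in $\lambda$. If $\lambda<\kappa$, one of them occurs unboundedly often.
\end{proof}

Fix $J$, $n$, and a valuation. We say that $\alpha$ \emph{holds at} $z\in Y_K$ if $z\in\val{\alpha^K}$. Call $z\in Y_K$ \emph{coherent} if $K\subseteq J$, $|J\setminus K|\ge2$, and $z\in\val{h_K}$.

\begin{lemma}\label{lem: coherent}
Let $P$ be one of $P_0,\dots,P_{n-1}$. To each coherent $z\in Y_K$ we can assign a set $A_z\subseteq M$ with the following properties.
\begin{enumerate}
\item Let $k\in J\setminus K$ and $m\in M$. For all large $\xi$, the formula $P(x_k)$ holds at $z[k;m,\xi]$ iff $m\in A_z$.
\item For $i\in K$, the formula $P(x_i)$ holds at $z$ iff the value of $x_i$ at $z$ is in $A_z$.
\item If $|J\setminus K|\ge3$ and $l\in J\setminus K$, then almost all $l$-successors $z'$ of $z$ are coherent and satisfy $A_{z'}=A_z$.
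\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $m$ and distinct $k,l\in J\setminus K$. Let $f(\xi)$ be the truth value of $P(x_k)$ at $z[k;m,\xi]$, let $f'(\eta)$ be that of $P(x_l)$ at $z[l;m,\eta]$, and let $g(\xi,\eta)$ be that of $P(x_k)$ at $z[k;m,\xi][l;m,\eta]$. Note that $x_k=x_l$ holds at the last point. Since $z$ satisfies $h_K$:
\begin{itemize}
\item for all large $\xi$, we have $g(\xi,\eta)=f(\xi)$ for all large $\eta$;
\item for all large $\eta$, we have $g(\xi,\eta)=f'(\eta)$ for all large $\xi$.
\end{itemize}
By Lemma~\ref{lem: plank}, if $f$ takes a truth value unboundedly often, then $f'$ eventually equals it. So $f$ and $f'$ are eventually constant, with the same eventual value. This value is therefore independent of $k$, and we put $m\in A_z$ iff it is true.

(2) Let $m$ be the value of $x_i$, and let $k\in J\setminus K$. For large $\xi$, the formula $P(x_i)$ holds at $z$ iff it holds at $z[k;m,\xi]$, which happens iff $P(x_k)$ holds there. Now use (1).

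(3) Almost all $l$-successors satisfy $h_{Kl}$, and so are coherent. Fix $k\in J\setminus Kl$ and $m,m'\in M$, and let $t$ be the truth value of $m\in A_z$. For all large $\xi$, the formula $P(x_k)$ has truth value $t$ at $z[k;m,\xi][l;m',\eta]$ for all large $\eta$. By Lemma~\ref{lem: plank}, for all large $\eta$ this happens for unboundedly many $\xi$. Applying (1) to $z'=z[l;m',\eta]$, we see that $m\in A_{z'}$ iff $m\in A_z$ for all large $\eta$. Since $|M|<\kappa_l$, one bound serves all $m$ and $m'$.
\end{proof}

For coherent $z$, let $M(z)$ be the expansion of $(M,\in,<)$ in which each of $P_0,\dots,P_{n-1}$ is interpreted as its set $A_z$.

\begin{lemma}\label{lem: truth}
Let $z\in Y_K$ be coherent, and let $\alpha$ be $K$-regular with predicate letters among $P_0,\dots,P_{n-1}$. Suppose that $J$ contains $K$, the indices of all variables of $\alpha$, and two further numbers. Then $\alpha$ holds at $z$ iff the values at $z$ satisfy $\alpha$ in $M(z)$.
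\end{lemma}

\begin{proof}
We use induction on $\alpha$. The atomic case follows from the choice of constants and Lemma~\ref{lem: coherent}(2), and the connectives are clear. Let $\alpha=\exists x_k\alpha'$. By Lemma~\ref{lem: coherent}(3), almost all $k$-successors $z'$ are coherent with $M(z')=M(z)$. By the inductive hypothesis, $\alpha'$ holds at such a $z'$ iff its values satisfy $\alpha'$ in $M(z)$. Every $m\in M$ is the value of $x_k$ at successors of arbitrarily large height, so the result follows.
\end{proof}

\begin{proposition}\label{prop: construction}
The marked space $\W$ validates $\Gamma_\Sigma$, and $Y_\varnothing\ne\varnothing$.
\end{proposition}

\begin{proof}
The empty function lies in $Y_\varnothing$, and (A1) is clear. The other axioms need only be checked at points $z\in Y_I$. Axioms (A4) and (A5) follow from Lemmas~\ref{lem: truth} and~\ref{lem: coherent}(3).

Suppose that the antecedent of (A3) holds at $z$. Since $|M|<\kappa_i$, there is $m$ such that $\Box^{Ii}_jp$ holds at $z[i;m,\xi]$ for unboundedly many $\xi$. Let $R$ consist of those $(\xi,\eta)$ for which $p$ holds at $z[i;m,\xi][j;m',\eta]$ for all $m'\in M$. Lemma~\ref{lem: plank} gives the consequent.

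For (A2), let $N$ be the clopen subset of $Y$ consisting of the extensions of $z$. Its closure in $W$ is a neighborhood of $z$ that meets $Y_I$ only in $z$. Let $w\in\cl N\cap\cl Y_{Ii}$ be different from $z$. Some clopen neighborhood of $z$ omits $w$ and contains almost all $i$-successors of $z$. So, for some $\xi<\kappa_i$, the point $w$ lies in the closure of
\[
G=\{z'\in N\mid i\in\dom z'\text{ and the height of $x_i$ at $z'$ is less than }\xi\}.
\]
This set is clopen in $Y$ and misses $Y_{Ij}$. Hence, $w\notin\cl Y_{Ij}$, as required.
\end{proof}

\section{Countably complete systems}\label{sec: systems}

We now turn to the converse. In this section and the next, $\W$ is an arbitrary marked space on $W$ that validates $\Gamma_\Sigma$. We write $Y_I$ for the interpretation of $y_I$ and assume that $Y_\varnothing\neq\varnothing$. By (A1) and (A2), the sets $Y_I$ are pairwise disjoint and discrete.

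For $z\in Y_I$ and $k\notin I$, let $\F(z,k)$ be the filter on $Y_{Ik}$ generated by the traces of the neighborhoods of $z$. A subset of $Y_{Ik}$ is \emph{positive} if its complement is not in the filter, that is, if $z$ lies in its closure.

\begin{definition}
A \emph{countably complete system} in $\W$ consists of a cofinite set $H\subseteq\omega$ and sets $Y'_I\subseteq Y_I$ for $I\subseteq H$, not all empty, with the following property: for all $z\in Y'_I$ and $k\in H\setminus I$, the filter $\F(z,k)$ is countably complete and contains $Y'_{Ik}$.
\end{definition}

We show that compactness and (F) produce such a system. At each point, countable completeness can fail for at most one index. If it fails, then (A3) spreads the failure to nearby points, where it protects all other indices.

\begin{lemma}\label{lem: dichotomy}
Suppose that $W$ is locally compact Hausdorff and has property \emph{(F)}. Let $z\in Y_I$.
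\begin{enumerate}
\item $\F(z,i)$ fails to be countably complete iff there is an open $\sigma$-compact set $O\subseteq W$ such that $z\notin O$ and $z\in\cl(O\cap Y_{Ii})$.
\item There is at most one $i\notin I$ for which this happens.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement of such a set $O$ is a countable intersection of neighborhoods of $z$, which gives one implication. Conversely, let $N_n$ be neighborhoods of $z$ such that $Y_{Ii}\setminus\bigcap_nN_n$ is positive. Choose continuous $f_n,g:W\to[0,1]$ such that $f_n(z)=0$, $f_n=1$ outside $N_n$, $g(z)=1$, and $g$ has compact support. Let $O$ be the set where $g\cdot\sum_n2^{-n}f_n$ is positive.

(2) Suppose that $O_i$ and $O_j$ are as in (1) for distinct $i$ and $j$. Evaluating $p$ as $\{z\}$ in (A2), we find a compact neighborhood $N$ of $z$ with $N\cap\cl Y_{Ii}\cap\cl Y_{Ij}\subseteq\{z\}$. Then $O_i\cap N\cap\cl Y_{Ii}$ and $O_j\cap N\cap\cl Y_{Ij}$ are separated and $\sigma$-compact. Both have $z$ in their closure, contradicting (F).
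\end{proof}

\begin{proposition}\label{prop: system}
If $W$ is locally compact Hausdorff and has property \emph{(F)}, then $\W$ contains a countably complete system.
\end{proposition}

\begin{proof}
If all the filters are countably complete, take $H=\omega$ and $Y'_I=Y_I$. Otherwise, fix a point $z_0$, an index $i$, and a set $O$ as in Lemma~\ref{lem: dichotomy}(1). Put $H=\omega\setminus\{i\}$ and, for $I\subseteq H$,
\[
Y'_I=\{z\in Y_I\setminus O\mid z\in\cl(O\cap Y_{Ii})\}.
\]
One of these sets contains $z_0$. Let $z\in Y'_I$ and $k\in H\setminus I$. By Lemma~\ref{lem: dichotomy}, the filter $\F(z,i)$ is not countably complete, and so $\F(z,k)$ is. Since $O$ is $\sigma$-compact and omits $z$, we get $Y_{Ik}\setminus O\in\F(z,k)$.

Evaluate $p$ as $O$. Because $O$ is open, $z$ satisfies $\Diamond^I_i\Box^{Ii}_kp$. By (A3), it satisfies $\Box^I_k\Diamond^{Ik}_ip$. That is, $Y_{Ik}\cap\cl(O\cap Y_{Iki})\in\F(z,k)$. Intersecting the two sets gives $Y'_{Ik}\in\F(z,k)$.
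\end{proof}

\section{From countably complete systems to standard models}\label{sec: models}

In this section we fix a countably complete system in $\W$ and extract a standard model of $\Sigma$. No topological assumption on $W$ is needed. Points $z,z'$ range over the system, and indices of individual variables range over $H$.

\subsection{Predicates}

Let $\Omega=\{(z,i)\mid z\in Y'_I\text{ and }i\in I\text{ for some }I\}$.

\begin{definition}
A set $P\subseteq\Omega$ is a \emph{predicate} if the following hold for all $z\in Y'_I$, $i,j\in I$, and $k\notin I$:
\begin{enumerate}
\item[(a)] if $z$ satisfies $(x_i=x_j)^I$, then $(z,i)\in P$ iff $(z,j)\in P$;
\item[(b)] for $\F(z,k)$-almost all $z'$, we have $(z',i)\in P$ iff $(z,i)\in P$.
\end{enumerate}
\end{definition}

We use all predicates as unary letters of the first-order language, and extend the schemes of $T$ accordingly. Given finitely many predicates, rename them $P_0,\dots,P_{n-1}$ and evaluate each variable $P_m(x_i)^K$ as $\{z\in Y'_K\mid(z,i)\in P_m\}$. By downward induction on $K$, the formula $h_K^{J,n}$ is then true throughout $Y'_K$ whenever $K\subseteq J\subseteq H$. So (A4) and (A5) apply.

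For $z\in Y'_I$, consider the $I$-regular formulas $\alpha$ such that $\alpha^I$ is true at $z$. This set respects the connectives, and by (A4) it contains all $I$-regular theorems of $T\cup\Sigma$. Every formula whose free variables have indices in $I$ becomes $I$-regular after renaming bound variables. We therefore obtain a complete consistent type $\tp(z)\supseteq T\cup\Sigma$ in the variables $x_i$, $i\in I$. For $k\notin I$, axiom (A5) and the definition of the translation give:
\begin{itemize}
\item[($\dag$)] if $\alpha\in\tp(z)$, then $\alpha\in\tp(z')$ for $\F(z,k)$-almost all $z'$;
\item[($\ddag$)] $\exists x_k\alpha\in\tp(z)$ iff $\{z'\in Y'_{Ik}\mid\alpha\in\tp(z')\}$ is $\F(z,k)$-positive.
\end{itemize}

Take a structure with elements $a_i$, $i\in I$, realizing $\tp(z)$. Let $M_z$ be the substructure of elements definable from the $a_i$. By (T2) there are definable Skolem functions, so this substructure is elementary. Write $P^z$ for the interpretation of $P$ in $M_z$. We have $(z,i)\in P$ iff $a_i\in P^z$. Consequently, an inclusion, disjointness, or covering relation between predicates holds in $\Omega$ as soon as it holds in every $M_z$.

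\begin{lemma}\label{lem: predicates}
\hfill
\begin{enumerate}
\item For each formula $\alpha(x)$ there is a predicate $P$ such that, for all $z$, the set $P^z$ is the subset of $M_z$ defined by $\alpha$.
\item Predicates are closed under complements and countable unions, and each map $P\mapsto P^z$ preserves these operations.
\item Each $M_z$ is well ordered by $<$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $P=\{(z,i)\in\Omega\mid\alpha(x_i)\in\tp(z)\}$. Condition (a) follows from the laws of equality, and (b) follows from ($\dag$). By ($\ddag$), each $\tp(z)$ contains $\forall x(P(x)\leftrightarrow\alpha(x))$.

(2) Complements are covered by (1). Let $P=\bigcup_nP_n$ be a countable union of predicates. It is a predicate because the filters are countably complete. Let $z\in Y'_I$, and let $a\in M_z$ be defined from the $a_i$ by a formula $\tau$ in the variable $x_k$, where $k\notin I$. By ($\ddag$), we have $a\in P^z$ iff
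\[
\{z'\in Y'_{Ik}\mid\tau\in\tp(z')\text{ and }(z',k)\in P\}
\]
is positive. The same holds for each $P_n$. By countable completeness, $a\in P^z$ iff $a\in P_n^z$ for some $n$.

(3) Let $b_0,b_1,\ldots\in M_z$, where $b_n$ is defined by $\tau_n(\bar a,v)$ and $\bar a$ lists the $a_i$. By (1) and (2), there is a predicate $Q$ such that $Q^z$ consists of the tuples $\langle\bar u,v\rangle$ satisfying some $\tau_n(\bar u,v)$. Then $\{b_n\mid n\in\omega\}=\{v\mid\langle\bar a,v\rangle\in Q^z\}$. By (T2), this set has a least element. So there is no infinite descending sequence.
\end{proof}

Since $<$ contains $\in$, we may identify each $M_z$ with a transitive set. The next lemma passes from countable unions to small ones.

\begin{lemma}[Gluing Lemma]\label{lem: gluing}
Let $B$ be small, and let $P_b$ $(b\in B)$ be pairwise disjoint predicates whose union is a predicate. If $Q_b\subseteq P_b$ are predicates, then $Q=\bigcup_bQ_b$ is a predicate, and $Q^z=\bigcup_bQ_b^z$ for all $z$.
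\end{lemma}

\begin{proof}
The set $Q$ is a union of predicates. So is its complement, which is the union of $\Omega\setminus\bigcup_bP_b$ and the sets $P_b\setminus Q_b$. This implies (a) and (b) for $Q$. In the same way, $Q_C=\bigcup_{b\in C}Q_b$ is a predicate for every $C\subseteq B$.

Let $a\in Q^z$. By Lemma~\ref{lem: predicates}(2), the family $\{C\subseteq B\mid a\in Q_C^z\}$ is a countably complete ultrafilter. It is principal by Theorem~\ref{thm: Ulam}, so $a\in Q_b^z$ for some $b$. The reverse inclusion is clear.
\end{proof}

\subsection{The cumulative hierarchy}

Call a set $A$ \emph{named} if there is a predicate $P$ with $P^z=A$ for all $z$. A named set is contained in every $M_z$.

\begin{proposition}\label{prop: standard}
For some $z$, the structure $(M_z,\in,<)$ is a standard model of $\Sigma$.
\end{proposition}

\begin{proof}
Suppose not. If $V_\xi$ satisfies Zermelo set theory, then $\xi$ is a limit ordinal greater than $\omega$. So $M_z\ne V_\xi$ for all $z$ and all ordinals $\xi\le\iota$. For an ordinal $\xi\in M_z$, the set $V_\xi$ as computed in $M_z$ is $V_\xi\cap M_z$. Hence, (T3) yields:
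\begin{equation}
\text{if $\xi\le\iota$ and $V_\xi\subseteq M_z$, then $\xi\in M_z$ and $V_\xi\in M_z$.}\tag{$*$}
\end{equation}
We prove by induction on $\xi<\iota$ that every subset of $V_\xi$ is named. The case $\xi=0$ is trivial.

\emph{Case 1: from $\xi$ to $\xi+1$.} By ($*$), we have $V_\xi\in M_z$ for all $z$. Every $b\subseteq V_\xi$ is named, so $b\in M_z$ by Separation. By Lemma~\ref{lem: predicates}(1), the set $V_{\xi+1}$ and all singletons $\{b\}$ with $b\in V_{\xi+1}$ are named. Let $P_b$ be the predicate naming $\{b\}$. These predicates are pairwise disjoint, and their union is the predicate naming $V_{\xi+1}$. Given $A\subseteq V_{\xi+1}$, apply the Gluing Lemma with $Q_b=P_b$ for $b\in A$ and $Q_b=\varnothing$ otherwise.

\emph{Case 2: $\xi=\omega$.} Every subset of $V_\omega$ is a countable union of named sets, so Lemma~\ref{lem: predicates}(2) applies.

\emph{Case 3: $\xi>\omega$ is a limit.} By the inductive hypothesis, $V_\xi\subseteq M_z$ for all $z$. Since $\xi$ is not inaccessible, there are $\eta<\xi$ and a map $f:V_\eta\to\xi$ with cofinal range. Let $A\subseteq V_\xi$. By the inductive hypothesis and Lemma~\ref{lem: predicates}(1), for each $b\in V_\eta$ there are predicates $P_b$ and $Q_b$ such that, for all $z$,
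\[
P_b^z=\{b\}\times M_z\qquad\text{and}\qquad Q_b^z=\{b\}\times(A\cap V_{f(b)}).
\]
There is also a predicate $P$ with $P^z=V_\eta\times M_z$ for all $z$, and it is the disjoint union of the $P_b$. By the Gluing Lemma, the relation $\bigcup_b\{b\}\times(A\cap V_{f(b)})$ is named. Its range is $A$, which is therefore named by Lemma~\ref{lem: predicates}(1).

This completes the induction. Thus, $V_\xi\subseteq M_z$ for all $\xi<\iota$. Since $M_z$ is a set, $\iota$ is an inaccessible cardinal, and $\iota\in M_z$ by ($*$). But then (T4) gives a map from some $V_\eta$ with $\eta<\iota$ onto a cofinal subset of $\iota$, a contradiction.
\end{proof}

\section{The logics of compact Hausdorff spaces}\label{sec: main}

\subsection{The main result}

We can now put the pieces together.

\begin{theorem}\label{thm: main}
For every set $\Sigma$ of sentences in the language $\{\in,<\}$, the following are equivalent.
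\begin{enumerate}
\item $\Sigma$ has a standard model.
\item Some special Stone space validates $\Lg_\Sigma$ and refutes $\psi$.
\item Some locally compact Hausdorff space $X$ validates $\Lg_\Sigma$ and refutes $\psi$.
\end{enumerate}
If $X$ is as in \emph{(3)}, then $\Sigma$ has a standard model of size at most $2^{|X|+\aleph_0}$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop: construction} and Theorem~\ref{thm: elimination}(1) show that (1) implies (2), and (2) clearly implies (3). Assume (3). Theorem~\ref{thm: elimination}(2) gives a marked locally compact Hausdorff space with property (F) that validates $\Gamma_\Sigma$ and has $Y_\varnothing\ne\varnothing$. Propositions~\ref{prop: system} and~\ref{prop: standard} yield a standard model $M_z$ of $\Sigma$. There are at most $2^{|X|+\aleph_0}$ predicates, and every element of $M_z$ is defined by a formula. This gives the bound.
\end{proof}

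\begin{proof}[Proof of the Main Theorem]
Let $\Sigma$ consist of the set-theoretic sentence saying that $\sigma$ has a model, and put $\Lg_\sigma=\Lg_\Sigma$. For limit $\theta$, all relations on a member of $V_\theta$ belong to $V_\theta$. So $\Sigma$ has a standard model iff $\sigma$ has a small model. Apply Theorem~\ref{thm: main}.
\end{proof}

\subsection{Consequences for the classification problem}

By G\"odel numbering, we regard a logic as a subset of $\omega$.

\begin{theorem}\label{thm: undefinable}
Let $\mathscr C$ be a set of logics of locally compact Hausdorff spaces that contains the logics of all special Stone spaces. Then $\mathscr C$ is not definable in any $(V_{\omega+n},\in)$, $1\le n<\omega$, from a real parameter. In particular, neither the logics of compact Hausdorff spaces nor the logics of Stone spaces form a projective set.
\end{theorem}

\begin{proof}
Suppose that $\mathscr C$ is definable in $V_{\omega+n}$ from $b\subseteq\omega$, which we may take to be infinite. Let $\dot b$ abbreviate ``the $<$-least infinite subset of $\omega$''. For a formula $\chi(x)$ of set theory, let $\Sigma(\chi)$ consist of the sentences $m\in\dot b$ for $m\in b$, the sentences $m\notin\dot b$ for $m\notin b$, and the sentence ``$V_{\omega+n}$ exists and satisfies $\chi(\dot b)$''.

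We can well-order $V_{\omega+\omega}$ by rank so that $b$ comes first among the sets of rank $\omega$. Hence, $\Sigma(\chi)$ has a standard model iff $V_{\omega+n}\vDash\chi(b)$. By Theorem~\ref{thm: main},
\[
V_{\omega+n}\vDash\chi(b)\quad\text{iff}\quad\text{there is $\Lg\in\mathscr C$ with $\Lg_{\Sigma(\chi)}\subseteq\Lg$ and $\psi\notin\Lg$}.
\]
The condition $\Lg_{\Sigma(\chi)}\subseteq\Lg$ is arithmetical in $\chi$, $b$, and $\Lg$. So the theory of $(V_{\omega+n},\in,b)$ is definable in that structure. This contradicts Tarski's theorem on the undefinability of truth.
\end{proof}

\begin{corollary}\label{cor: CH}
\hfill
\begin{enumerate}
\item There is a recursively enumerable logic $\Lg$ such that, provably in \emph{ZFC}, some compact Hausdorff space validates $\Lg$ and refutes $\psi$ iff \emph{CH} holds. The same is true for the negation of \emph{CH}.
\item There is a logic of a Stone space that is not the logic of any compact Hausdorff space in any forcing extension that changes the truth value of \emph{CH}.
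\item Let $\lambda$ be the least cardinal with $\beth_\lambda=\lambda$. There is a logic of a Stone space that is not the logic of any compact Hausdorff space of size less than $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
Standard models are correct about CH, so (1) follows from Theorem~\ref{thm: main} with $\Sigma=\{\mathrm{CH}\}$ or $\Sigma=\{\lnot\mathrm{CH}\}$. For (2), let $\Sigma$ be the one of these that is true, and take the logic of a space as in Theorem~\ref{thm: main}(2). In the extension, this set of formulas still contains $\Lg_\Sigma$ and omits $\psi$, but $\Sigma$ has no standard model. For (3), let $\Sigma$ say that there is an ordinal $\xi>\omega$ equinumerous with $V_\xi$. It has standard models, and all have size at least $\lambda$. Since $\lambda$ is a strong limit, the bound in Theorem~\ref{thm: main} gives the result.
\end{proof}

The logics $\Lg_\Sigma$ are given by infinitely many axioms. For a single axiom we have the following compact counterpart of \cite{BBLM21}.

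\begin{proposition}\label{prop: measurable}
There is a modal formula $\varphi$ such that some compact Hausdorff space validates $\varphi$ and refutes $\psi$ iff there is a measurable cardinal.
\end{proposition}

\begin{proof}
Let $\chi$ be the conjunction of (A2) for $I=\varnothing$, $i=0$, $j=1$ with the two formulas
\[
y_\varnothing\to\lnot y_{\{k\}}\wedge(\Diamond^\varnothing_kp\leftrightarrow\Box^\varnothing_kp)\qquad(k=0,1).
\]
Put $\varphi=\varepsilon\wedge\chi^\#$. Given a space as in the statement, apply Theorem~\ref{thm: elimination}(2) and take $z\in Y_\varnothing$. Then $\F(z,0)$ and $\F(z,1)$ are nonprincipal ultrafilters. By the proof of Lemma~\ref{lem: dichotomy}, one of them is countably complete. So there is a measurable cardinal.

Conversely, let $u$ be a nonprincipal countably complete ultrafilter on $\kappa$. Let $Y=\{z\}\cup(2\times\kappa)$, where the points of $2\times\kappa$ are isolated and the basic neighborhoods of $z$ are the sets $\{z\}\cup(2\times A)$ with $A\in u$. This is a $P$-space. Put $Y_\varnothing=\{z\}$ and $Y_{\{k\}}=\{k\}\times\kappa$. Every point of $\beta_0(Y)$ other than $z$ lies in the closure of a clopen set $\{k\}\times(\kappa\setminus A)$ with $A\in u$. So the closures of $Y_{\{0\}}$ and $Y_{\{1\}}$ meet only in $z$, and $\chi$ is valid. Apply Lemma~\ref{lem: P-space} and Theorem~\ref{thm: elimination}(1).
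\end{proof}

\subsection{Kripke incompleteness}

The space of Section~\ref{sec: construction} contains points at which $x_0$ behaves like a nonstandard natural number. A Kripke frame cannot imitate them.

\begin{theorem}\label{thm: incomplete}
Continuum many Kripke incomplete logics between $\mathsf{S4.1}$ and $\mathsf{S4.1.2}$ are logics of Stone spaces.
\end{theorem}

\begin{proof}
Let $\W$ be the marked space of Section~\ref{sec: construction} for $\Sigma=\varnothing$ and $M=V_{\omega+\omega}$, and let $r$ be the empty function. Let $\nu$ and $\nu_n$ be $\{0\}$-regular formulas without predicate letters expressing $x_0\in\omega$ and $x_0=n$. By Lemma~\ref{lem: truth}, they have their intended meaning on $Y_{\{0\}}$.

For each $\xi<\kappa_0$, choose an accumulation point $w_\xi\in W$ of $\{r[0;n,\xi]\mid n\in\omega\}$. It lies in the closure of the clopen set of points of $Y$ at which $x_0$ has height $\xi$. So $\{w_\xi\mid\xi<\kappa_0\}$ is discrete, and we let it interpret an unused constant $d$. Every clopen neighborhood of $r$ contains $w_\xi$ for all large $\xi$. Also, for each $n$, the point $w_\xi$ lies in the closure of the clopen set on which $x_0$ has height $\xi$ and value different from $n$. Hence, $\W$ validates
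\begin{equation}
y_\varnothing\to\Diamond d,\qquad d\to\Diamond^\varnothing_0\nu^{\{0\}},\qquad d\to\lnot\Diamond^\varnothing_0\nu_n^{\{0\}}\quad(n\in\omega).\tag{$**$}
\end{equation}
Let $X$ be given by Theorem~\ref{thm: elimination}(1). Then $\psi\notin\Lg(X)$.

Suppose that a Kripke frame validates $\Lg(X)$ and refutes $\psi$. By Theorem~\ref{thm: elimination}(2), some marked subframe with $Y_\varnothing\neq\varnothing$ validates $\Gamma_\varnothing$ and ($**$). All its filters $\F(z,k)$ are principal, so the sets $Y_I$ form a countably complete system. By ($**$), there is a point satisfying $d$. It has a successor $z\in Y_{\{0\}}$ such that $\tp(z)$ contains $\nu$ and no $\nu_n$. Then $M_z$ has a nonstandard natural number, contradicting Lemma~\ref{lem: predicates}(3). Thus, $\Lg(X)$ is Kripke incomplete.

Finally, let $b_0,b_1,\dots$ be further unused constants. Given $A\subseteq\omega$, interpret $b_n$ as $W$ if $n\in A$ and as $\varnothing$ otherwise. The resulting space validates $b_n^\#$ iff $n\in A$. So we obtain continuum many logics.
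\end{proof}

\subsection{Intermediate logics}

The \emph{intermediate logic} of a space is the set of intuitionistic formulas valid in its Heyting algebra of open sets.

Given a modal formula $\varphi$, replace each variable $p$ by $\Box p'\wedge\lnot\Box p''$, with new variables $p',p''$, and prefix $\Box$. The result is $\mathsf{S4}$-equivalent to the G\"odel translation of an effectively obtainable intuitionistic formula $\varphi^\flat$. To see this, work from the inside out, put the scope of each $\Box$ in conjunctive normal form, and read each boxed clause as an intuitionistic implication. Thus, $\varphi^\flat$ is valid in a space iff $\varphi$ is true under all valuations by locally closed sets.

\begin{theorem}\label{thm: intermediate}
Theorem~\ref{thm: main} remains true when $\psi$ is replaced by $\psi^\flat$ and $\Lg_\Sigma$ by the intermediate logic axiomatized by $\varepsilon^\flat$ and all $(\varphi^\#)^\flat$ with $\varphi\in\Gamma_\Sigma$. Consequently, Theorem~\ref{thm: undefinable} and Corollary~\ref{cor: CH} hold for intermediate logics. Moreover, continuum many Kripke incomplete intermediate logics are logics of Stone spaces.
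\end{theorem}

\begin{proof}
Replacing each $\val{q_a}$ by the open set $\val{o_a}$ does not change any $\val{o_a}$. So the $q_a$ may always be evaluated by open sets. In particular, a space refutes $\psi$ iff it refutes $\psi^\flat$, and likewise for $b_n^\#$. Also, a space validating $\varphi$ validates $\varphi^\flat$. Hence, the same Stone spaces serve.

In the converse direction, the axioms were used only for the following valuations: an open set in $\varepsilon$, a singleton in (A2), an open subset of $W$ in (A3), and subsets of the discrete sets $Y_K$ in (A4) and (A5). In a Hausdorff space all these sets are locally closed. The argument for Theorem~\ref{thm: incomplete} uses only singletons and discrete sets. In a partially ordered frame these are antichains, and so are locally closed as well. Therefore, the proofs go through unchanged.
\end{proof}

\section{Conclusions}\label{sec: conclusions}

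Theorem~\ref{thm: undefinable} shows that {\bf P} has no solution of the kind obtained for ordinals and metrizable spaces, even for logics between $\mathsf{S4.1}$ and $\mathsf{S4.1.2}$. Some restriction on the spaces, such as Shehtman's restriction to compactifications of ordinals, is therefore essential. Our spaces are not of that form, and our results do not decide the conjectures of \cite{BBLM23}.

The reduction has two limitations. It uses infinitely many axioms, whereas Thomason's reduction for Kripke frames uses one. Also, the induction in Proposition~\ref{prop: standard} stops at the first inaccessible cardinal.

\begin{problem}
Can the logics $\Lg_\sigma$ be taken to be finitely axiomatizable? Can the word ``small'' be removed from the Main Theorem?
\end{problem}

The marking lemmas rely on copies of $\beta(D)$, so they give no information about scattered spaces.

\begin{problem}
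Do the logics of scattered compact Hausdorff spaces form a projective set?
\end{problem}

\end{document}
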